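\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\key}{\mathit{key}}
\newcommand{\tend}{\texttt{\$}}

\title{Optimal Suffix Multi-Selection via Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a text of $N$ symbols that can only be compared. The \emph{suffix multi-selection} problem asks for the suffixes of $T$ with given lexicographic ranks $r_1<\cdots<r_K$. It is the main step in computing a portion of the Burrows--Wheeler transform, the suffix array or the suffix tree. Franceschini, Grossi and Muthukrishnan proved that these suffixes, together with the longest common prefixes of consecutive ones, can be found in optimal time
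\[
\Theta\Big(N\log N-\sum_{j=0}^{K}\Delta_j\log\Delta_j+N\Big),
\]
where $\Delta_0,\ldots,\Delta_K$ are the gaps between the ranks.

We give a short proof of their theorem. The algorithm works in rounds, and each round halves a common bound on the sizes of the groups of candidate suffixes. A group has at most one part that exceeds the halved bound, and this fact replaces the dynamic trees that previously tracked overlaps among suffixes. The algorithm is deterministic, its data structures are plain arrays and lists, and its only subroutine is linear-time median finding.
\end{abstract}

\section{Introduction}

Let $T=T[1,N]$, with $N\ge 3$, be a text over an ordered alphabet of unbounded size. Its last symbol is an endmarker $\tend$, which occurs only once and is smaller than all other symbols. We write $T_i=T[i,N]$ for the $i$th suffix, and $\lcp(i,j)$ for the length of the longest common prefix of $T_i$ and $T_j$. The model is a RAM in which the only operation on symbols is a constant-time comparison. Logarithms are in base~2.

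\paragraph{Partial Data Compression and Text Indexing.}
The Burrows--Wheeler transform \cite{BW}, the suffix array \cite{MM} and the suffix tree \cite{Wei} have one symbol, entry or leaf per suffix, in lexicographic order. Suppose that only the ranks $1\le r_1<\cdots<r_K\le N$ are of interest, where $K\ge1$. Following \cite{FGM}, \emph{partial compression} asks for the symbols of the transform at these ranks. \emph{Partial indexing} asks for the corresponding suffix array entries with their $\lcp$ values, or for the part of the suffix tree that they span. Both tasks reduce to \emph{suffix multi-selection}, which is to locate the suffixes with these ranks.

\paragraph{Basic question.}
Put $r_0=0$, $r_{K+1}=N+1$, $\Delta_j=r_{j+1}-r_j$, and
\begin{equation}\label{eq:B}
B=N\log N-\sum_{j=0}^{K}\Delta_j\log\Delta_j+N .
\end{equation}
Multi-selection on atomic elements costs $\Theta(B)$ \cite{DM}, and an optimal algorithm is easy to describe: keep splitting at the median every group that contains a requested rank. One comparison of two suffixes, however, may take $\Theta(N)$ time. Can the same simple scheme be made to work for suffixes?

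\paragraph{Our results.}
We show that it can. This gives new proofs of the following theorems of Franceschini, Grossi and Muthukrishnan \cite{FGM}.

\begin{theorem}\label{thm:consecutive}
For $K$ consecutive ranks, partial compression and partial indexing take $O(K\log K+N)$ time.
\end{theorem}

\begin{theorem}\label{thm:arbitrary}
For arbitrary ranks, partial compression and partial indexing take $O(B)$ time.
\end{theorem}

Both follow quickly from the main theorem.

\begin{theorem}\label{thm:main}
The suffixes of ranks $r_1,\ldots,r_K$, and the $\lcp$ of each two consecutive ones among them, can be computed deterministically with $O(B)$ time and comparisons in the worst case. This is optimal: for every choice of ranks with $r_K>1$, any deterministic algorithm needs $\Omega(B)$ comparisons in the worst case.
\end{theorem}

The condition $r_K>1$ excludes only the request for rank 1 alone, whose answer is always $T_N$.

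\paragraph{Related work.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{FGM}. It arranges mutually dependent groups of suffixes in dynamic trees called agglomerates, which carry skip and guide links and are repeatedly sliced and joined. Its analysis passes through multi-selection on multisets and on independent strings, and charges the remaining work to five kinds of events. The $\lcp$ values come from dynamic lowest common ancestor queries. None of these tools is needed here.

Several of our ingredients are borrowed. The ordered partition into labelled subproblems is that of \cite{FGM}. Using the label of a later suffix as a key is the basis of prefix doubling \cite{MM,LS}, and advancing only the middle part of a three-way split is the idea of multikey quicksort \cite{BS}. The case $K=1$ was solved in \cite{FM} and simplified in \cite[Section~2]{FGM09}, and the latter algorithm is the closest to ours. It covers the text by disjoint pieces, lets candidates absorb the pieces of discarded suffixes, and compares runs of adjacent equal pieces in constant time. Our blocks and walks adapt these ideas; the columns of \cite{FGM} are a similar covering. The final summation and the lower bound are the usual arguments for atomic elements (see \cite{DM,KMMS}), and we include them for completeness.

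There are two new points. First, a size threshold shared by all subproblems lets us compare runs that pass through many different subproblems, without recording how these depend on one another. Second, the $\lcp$ values are obtained by undoing the rounds. The only algorithmic result that we use without proof is the theorem of Blum et al.~\cite{BFPRT}: the median of $n$ elements can be found deterministically with $O(n)$ comparisons and time.

\paragraph{Paper organization.}
Section~\ref{sec:apps} derives Theorems~\ref{thm:consecutive} and~\ref{thm:arbitrary} from Theorem~\ref{thm:main}. Section~\ref{sec:concepts} contains the definitions, Section~\ref{sec:algorithm} the algorithm, and Section~\ref{sec:analysis} its analysis. Section~\ref{sec:proof} adds the lower bound and completes the proof.

\section{From Partial Compression and Indexing to Multi-Selection}
\label{sec:apps}

Let $T_{i_1}<\cdots<T_{i_K}$ be the suffixes returned by Theorem~\ref{thm:main}. The requested suffix array entries are $i_1,\ldots,i_K$. The requested symbols of the transform are $T[i_1-1],\ldots,T[i_K-1]$, where $T[0]$ stands for $T[N]$. The partial suffix tree is built from the $\lcp$ values in $O(K)$ time in the usual way: insert the leaves from left to right, keeping the rightmost path on a stack. This proves Theorem~\ref{thm:arbitrary}.

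Since $\sum_j\Delta_j=N+1$, we can rewrite \eqref{eq:B} as
\begin{equation}\label{eq:entropy}
B=\sum_{j=0}^{K}\Delta_j\log\frac{N}{\Delta_j}+N-\log N .
\end{equation}
All terms of the sum are nonnegative, so $B=\Omega(N)$. For consecutive ranks, $\Delta_1=\cdots=\Delta_{K-1}=1$. Applying $x\log(N/x)\le N$ to $x=\Delta_0$, $x=\Delta_K$ and $x=K$ gives
\[
B\le K\log N+3N\le K\log K+4N .
\]
Thus Theorem~\ref{thm:consecutive} is a special case of Theorem~\ref{thm:arbitrary}, and it needs no separate algorithm.

\section{Concepts and Main Ideas}
\label{sec:concepts}

\subsection{Subproblems}

We maintain a partition of the positions $1,\ldots,N$ into a sequence of \emph{subproblems}, stored as consecutive segments of one array. The partition is \emph{ordered}: if the subproblem of $i$ comes before that of $j$, then $T_i<T_j$. Subproblems are divided but never merged.

\paragraph{Labels.}
The \emph{label} $\ell(i)$ is the total size of the subproblems before that of $i$. We also put $\ell(N+1)=0$. A subproblem $\PP$ with label $\ell$ holds exactly the suffixes of ranks $\ell+1,\ldots,\ell+|\PP|$. It is \emph{wanted} if one of these ranks is among $r_1,\ldots,r_K$.

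\paragraph{Keys and witnesses.}
For $1\le d\le N-i+1$, let
\[
\key_d(i)=\big(T[i+d-1],\ \ell(i+d)\big).
\]
Keys are compared lexicographically, in constant time. For $i\ne j$, we call $d$ a \emph{witness} for $(i,j)$ if
\[
\lcp(i,j)\ge d-1\qquad\text{and}\qquad\key_d(i)<\key_d(j).
\]
A witness proves that $T_i<T_j$. This is clear if the symbols in the two keys differ. If they are equal, they are not the endmarker, so $i+d,j+d\le N$, and $\ell(i+d)<\ell(j+d)$ gives $T_{i+d}<T_{j+d}$.

\subsection{Blocks}

We also cut the text into consecutive, disjoint \emph{blocks}. The first position $i$ of a block is its \emph{head}, and $b(i)$ is its length, so the next block has head $i+b(i)$. A block \emph{absorbs} the next one by the assignment
\[
b(i)\leftarrow b(i)+b(i+b(i)).
\]
Blocks change in no other way, so there are fewer than $N$ absorptions in all.

The algorithm runs in rounds. A position is \emph{active} in a round if it lies in a wanted subproblem when that round begins. It keeps this status for the whole round. We maintain the following invariant.

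\begin{property}[Block Property]\label{prop:block}
Every active position is a head. If two heads $i\neq j$ lie in the same subproblem, then $b(i)=b(j)$ and $\lcp(i,j)\ge b(i)-1$.
\end{property}

In words, blocks whose heads share a subproblem are equal, except perhaps in their last symbol.

\subsection{The basic refining operation}

Suppose that the positions of a subproblem $\PP$ have values that can be compared in constant time. To \emph{split} $\PP$ by these values, find the median value and replace $\PP$ by the parts $\PP^{<},\PP^{=},\PP^{>}$ whose values are smaller than, equal to and larger than it. Empty parts are dropped. A split takes $O(|\PP|)$ time by \cite{BFPRT}, and both $\PP^{<}$ and $\PP^{>}$ have size at most $|\PP|/2$.

\paragraph{Rationale.}
A round must bring the sizes of the wanted subproblems from at most $2s$ down to at most $s$. After one split only $\PP^{=}$ can be too large, and to divide it we must look further along the text. While its blocks are followed by inactive heads, it absorbs their blocks, and the absorptions pay for another split. Otherwise its blocks are followed by active heads, all from one subproblem of size at most $2s$. That subproblem has \emph{at most one} part of size greater than $s$. So two suffixes of $\PP^{=}$, followed block by block, pass through the same subproblems until one of them enters a subproblem of size at most $s$. We can jump to that point and compare labels there.

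\section{The Multi-Selection Algorithm}
\label{sec:algorithm}

\paragraph{Initialization stage.}
Start with a single subproblem, and with $\ell(i)=0$ and $b(i)=1$ for all $i$. For each $x\le N$, tabulate the number of requested ranks that are at most $x$. This lets us test in constant time whether a subproblem is wanted.

\paragraph{Refinement stage.}
For each power of two $s<N$, from the largest down to $s=1$, run \emph{round $s$} as described below. At the end of each round, scan the subproblems of its active positions and keep the wanted ones for the next round.

\paragraph{Finalization stage.}
The wanted subproblems are now singletons. Output them, and compute the $\lcp$ values as in Lemma~\ref{lem:lcp}.

\subsection{The two passes of a round}

In round $s$, a subproblem of active positions is \emph{large} if its size exceeds $s$, and \emph{small} otherwise. We use the same words for its positions. The round has two passes. \emph{Stored labels are updated only at the end of a pass}, so within a pass $\ell$ describes the partition with which the pass began. Each pass also assigns an \emph{offset} $d(i)$ to every active position.

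\paragraph{First pass: extending blocks.}
For each large subproblem $\PP$, run the following loop.
\begin{enumerate}
\item Let $b$ be the common block length in $\PP$. Split $\PP$ by $\key_b$, and set $\PP\leftarrow\PP^{=}$.
\item If $\PP$ is small, or if the positions $i+b$ for $i\in\PP$ are active, stop.
\item Otherwise, let the block of every $i\in\PP$ absorb the next block, and return to step~1.
\end{enumerate}
The offset $d(i)$ for this pass is the value of $b(i)$ at its end.

\paragraph{Second pass: comparing walks.}
Here ``large'' and ``small'' refer to the partition left by the first pass. The \emph{walk} of an active position $i$ starts at $i$ and moves from $x$ to $x+b(x)$ as long as $x$ is large. We will see that it ends at a small position. The offset $d(i)$ is the distance covered:
\begin{equation}\label{eq:offset}
d(i)=\begin{cases}0&\text{if $i$ is small,}\\ b(i)+d(i+b(i))&\text{if $i$ is large.}\end{cases}
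\end{equation}
The \emph{trace} of $i$ is the sequence of labels of the positions on its walk, including the last.
\begin{enumerate}
\item Compute the offsets from \eqref{eq:offset}, storing each one so that it is evaluated only once.
\item Split each large subproblem once, by the lexicographic order of traces. The traces are never written out. To compare those of $i$ and $j$, compare $\ell(i+d)$ with $\ell(j+d)$, where $d=\min(d(i),d(j))$.
\end{enumerate}

\paragraph{Examples.}
Take $T=\texttt{mississippi}\tend$ with ranks 4 and 5, and use lower medians. After rounds 8 and 4, the only wanted subproblem is $\{2,5,8\}$. In round 2 its blocks grow to \texttt{is}, \texttt{is}, \texttt{ip}, and position 8 is split off. In round 1 the other two blocks grow to \texttt{iss}, and $\key_3(5)=(\texttt{s},2)<(\texttt{s},3)=\key_3(2)$ gives the answer $T_5<T_2$. For $T=\texttt{aaaaaaa}\tend$ the second pass is needed. In round 4 the first pass splits off only position 8. Each $i\le7$ then has trace $1^{8-i}0$, and the second pass halves $\{1,\ldots,7\}$.

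\section{Correctness and Analysis}
\label{sec:analysis}

We show that both passes have the following property. It keeps the partition ordered, and it will also give the $\lcp$ values.

\begin{property}[Witness Property]\label{prop:witness}
If the pass separates two positions $i,j$ of one subproblem and puts $i$ first, then $\min(d(i),d(j))$ is a witness for $(i,j)$ under the labels with which the pass began.
\end{property}

Say that round $s$ \emph{starts correctly} if, when it begins, the partition is ordered, Property~\ref{prop:block} holds, and every wanted subproblem has size at most $2s$. The first round clearly starts correctly. Let $m_s$ be the number of active positions in round $s$, and let $a_s$ be the number of absorptions in it.

\begin{lemma}\label{lem:first}
Suppose that round $s$ starts correctly. Its first pass takes $O(m_s+a_s)$ time, preserves Property~\ref{prop:block}, and has Property~\ref{prop:witness}. If, after the pass, $i\ne j$ lie in one large subproblem with block length $b$, then
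\begin{enumerate}
\item[(a)] $\lcp(i,j)\ge b$, and the positions $i+b$ and $j+b$ are active;
\item[(b)] if $i+b$ and $j+b$ are both large, they lie in the same subproblem.
\end{enumerate}
\end{lemma}

\begin{proof}
Splits preserve Property~\ref{prop:block}. Suppose that $\PP$ is still large after step~1. Its positions have equal keys, so their blocks also agree in the last symbol and are therefore equal. Since $|\PP|\ge2$, that symbol is not the endmarker. Hence the positions $i+b$, for $i\in\PP$, are at most $N$ and are heads. They have the same label, so they lay in one subproblem $\mathcal{Q}$ when the pass began. In particular, either all of them are active or none is.

If none is active, the pass never splits $\mathcal{Q}$. By Property~\ref{prop:block}, their blocks have a common length $b'$ and agree in the first $b'-1$ symbols. After step~3, the blocks of $\PP$ therefore have length $b+b'$ and agree in the first $b+b'-1$ symbols. Only inactive heads have disappeared, so Property~\ref{prop:block} still holds.

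The first iterations of all the loops, and the final update of the labels, take $O(m_s)$ time. Every later iteration takes $O(|\PP|)$ time and comes right after $|\PP|$ absorptions. This gives the time bound.

Suppose that a split by $\key_b$ puts $i$ before $j$. Then $b$ is a witness for $(i,j)$, by Property~\ref{prop:block}. At least one of $i,j$ falls outside $\PP^{=}$ and keeps block length $b$ until the pass ends. The block of the other can only grow. So $b=\min(d(i),d(j))$, which proves Property~\ref{prop:witness}.

Finally, every part $\PP^{<}$ or $\PP^{>}$ has size at most $s$. A subproblem that is large after the pass is thus the last $\PP$ of some loop, and that loop stopped because the positions $i+b$ were active. Its blocks are equal, as shown above, which gives (a). The corresponding $\mathcal{Q}$ was wanted when the round began, so $|\mathcal{Q}|\le2s$. Hence $\mathcal{Q}$ contains at most one subproblem of size greater than $s$, which gives (b).
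\end{proof}

\begin{lemma}\label{lem:second}
Suppose that round $s$ starts correctly. Its second pass takes $O(m_s)$ time, preserves Property~\ref{prop:block}, and has Property~\ref{prop:witness}. After it, every subproblem of active positions has size at most $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:first}(a), a walk visits only active positions. It moves to the right, so it ends at a small one. Thus the offsets are well defined, and computing them takes $O(m_s)$ time.

Let $i\ne j$ lie in a large subproblem $\PP$, and follow their walks together. Whenever the walks are in a common large subproblem, Lemma~\ref{lem:first} says that they advance by the same distance over equal symbols. After this step, either they are again in a common large subproblem, or at least one is at a small position. The latter first happens at distance $d=\min(d(i),d(j))$. Consequently $\lcp(i,j)\ge d$, and the two traces agree before the entries $\ell(i+d)$ and $\ell(j+d)$. There are two cases.
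\begin{itemize}
\item The entries differ, say $\ell(i+d)<\ell(j+d)$. Then $i$ has the smaller trace, and $d$ is a witness for $(i,j)$.
\item The entries are equal. Then $i+d$ and $j+d$ lie in the same small subproblem. Both walks end there, so $d(i)=d(j)$ and the traces are equal.
\end{itemize}
Hence step~2 compares traces correctly in constant time, the splits take $O(m_s)$ time in total, and Property~\ref{prop:witness} holds. The blocks do not change, so Property~\ref{prop:block} is preserved.

Since $|\PP|\le 2s$, the parts $\PP^{<}$ and $\PP^{>}$ have size at most $s$. By the second case, all positions of $\PP^{=}$ have the same offset $d$, and $i\mapsto i+d$ maps them injectively into one small subproblem. So $|\PP^{=}|\le s$ as well.
\end{proof}

A wanted subproblem can only arise from a wanted subproblem, so no position becomes active again. By Lemmas~\ref{lem:first} and~\ref{lem:second} and induction, every round starts correctly, and the wanted subproblems are singletons after round 1.

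\begin{lemma}\label{lem:time}
We have $\sum_s m_s=O(B)$, and the algorithm finds the suffixes of ranks $r_1,\ldots,r_K$ in $O(B)$ time.
\end{lemma}

\begin{proof}
A suffix that is active in round $s$ has its rank at distance less than $2s$ from a requested rank. So at most $\min(\Delta_j,4s)$ of the ranks in $(r_j,r_{j+1}]$ belong to active suffixes. Fix $j$ and sum over the powers of two $s<N$. The terms with $4s\le\Delta_j$ form a geometric series with sum at most $2\Delta_j$. There are at most $\log(N/\Delta_j)+3$ other terms, each equal to $\Delta_j$. By \eqref{eq:entropy},
\[
\sum_s m_s\le\sum_{j=0}^{K}\Delta_j\Big(\log\frac{N}{\Delta_j}+5\Big)=O(B).
\]
Initialization takes $O(N)$ time, round $s$ and its closing scan take $O(m_s+a_s)$ time, and $\sum_s a_s<N$.
\end{proof}

\begin{lemma}\label{lem:lcp}
The $\lcp$ values of the $K-1$ pairs of consecutive selected suffixes can be computed in $O(B)$ additional time.
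\end{lemma}

\begin{proof}
Let each pass record the old label and the offset of every active position. We undo the passes from last to first, restoring the labels. For each pair we keep a triple $(i,j,h)$ such that the answer is $h+\lcp(i,j)$, and $\ell(i)\ne\ell(j)$ under the current labels. At first $i$ and $j$ are the two selected positions, and $h=0$.

After undoing a pass, examine each remaining triple. If $\ell(i)\ne\ell(j)$ still holds, leave it unchanged. Otherwise this pass separated $i$ from $j$. Let $d=\min(d(i),d(j))$, using the offsets of this pass. By Property~\ref{prop:witness}, we have $\lcp(i,j)\ge d-1$ and $\key_d(i)\ne\key_d(j)$.
\begin{itemize}
\item If $T[i+d-1]\ne T[j+d-1]$, report $h+d-1$ and discard the triple.
\item Otherwise $\lcp(i,j)=d+\lcp(i+d,j+d)$ and $\ell(i+d)\ne\ell(j+d)$. Replace the triple by $(i+d,\,j+d,\,h+d)$.
\end{itemize}
The invariant is kept. Once all passes are undone, all labels are 0, so no triple remains. Undoing a pass of round $s$ and examining the triples takes $O(m_s+K)$ time. The selected positions are active in every round, so $K\le m_s$, and Lemma~\ref{lem:time} gives the bound.
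\end{proof}

\paragraph{Space.}
Theorem~\ref{thm:main} makes no claim about space, but $O(N)$ words suffice. Only the records of Lemma~\ref{lem:lcp} can take more. Record instead the array segment of each subproblem that a pass actually divides, and the head and old length of the absorbing block in each absorption. There are fewer than $N$ records of each kind. They restore labels, subproblem sizes and block lengths within the same time bound. The offsets of a first pass are then block lengths, and those of a second pass are recomputed as needed from \eqref{eq:offset}, each at most once.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Lemmas~\ref{lem:time} and~\ref{lem:lcp} give the upper bound. The next lemma gives optimality.

\begin{lemma}\label{lem:lower}
If $r_K>1$, any deterministic algorithm that finds the suffixes of ranks $r_1,\ldots,r_K$ makes $\Omega(B)$ comparisons on some text of length $N$.
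\end{lemma}

\begin{proof}
Consider the $(N-1)!$ texts formed by permuting $N-1$ distinct symbols and appending the endmarker. In such a text, the rank of $T_i$ is the rank of the symbol $T[i]$. The algorithm gives a binary decision tree for these texts; let $D$ be its depth. The texts reaching a leaf are the linear extensions of a partial order on the positions $1,\ldots,N-1$, namely the order generated by the comparisons on the way to that leaf.

Let $x<N$ be a position output at the leaf. In some linear extension, $x$ is preceded only by the elements below it in the partial order. In another, it is followed only by those above it. Its rank is the same in both, so $x$ is comparable with every other position.

This has two consequences. First, such an $x$ exists because $r_K>1$, so the comparisons connect all $N-1$ positions, and $D\ge N-2\ge N/3$. Second, the leaf determines which $\Delta_j-1$ positions have ranks strictly between $r_j$ and $r_{j+1}$, for each $j$. So at most $\prod_j(\Delta_j-1)!\le\prod_j\Delta_j^{\Delta_j}$ texts reach the leaf, and
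\[
D\ge\log\big((N-1)!\big)-\sum_{j=0}^{K}\Delta_j\log\Delta_j=B-O(N).
\]
Together, the two bounds give $B\le D+O(N)=O(D)$.
\end{proof}

\section{Conclusions}

Repeated halving solves multi-selection optimally for suffixes, as it does for atomic elements. Overlaps among suffixes add a second pass to each round and fewer than $N$ absorptions in total. The requested ranks serve only to decide which subproblems stay active. The same algorithm therefore gives linear-time suffix selection for $K=1$, suffix sorting in $O(N\log N)$ time for $K=N$, and the optimal bound for every set of ranks in between.

\end{document}
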